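\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Spectral bounds for the Taylor--Goldstein equation]{Spectral bounds for the Taylor--Goldstein equation and Howard's conjecture on short waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small waves on an inviscid, stably stratified shear flow obey the Taylor--Goldstein equation
$$\bigl(\rho(U-c)^2F'\bigr)'+\rho\bigl(N^2-k^2(U-c)^2\bigr)F=0,$$
and an eigenvalue $c$ in the upper half-plane gives a wave which grows at the rate $k\Im c$. Howard conjectured in 1961 that this rate tends to zero as $k\to\infty$, and that under suitable assumptions all sufficiently short waves are stable. We prove both statements, with no restriction on the Richardson number. The first follows from a bound on $k\Im c$, of optimal order, in terms of the oscillation of $U'$, $N$ and $\log\rho$ over the distance $1/k$. The second is shown in a channel when these three functions are Lipschitz, $N$ is positive, and $U$ has finitely many critical values.
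\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the non-real eigenvalues $c$ of the Taylor--Goldstein problem
\begin{equation}\label{TG}
\bigl(\rho(U-c)^2F'\bigr)'+\rho\bigl(N^2-k^2(U-c)^2\bigr)F=0,\qquad F\in H^1_0(I),
\end{equation}
for large wave numbers $k>0$. Here $I=(a,b)$ is a bounded or unbounded interval and the equation is understood in the weak sense. Throughout, the velocity $U$ is real, bounded and the primitive of a bounded Borel function $U'$. The buoyancy frequency $N\ge0$ and the density $\rho>0$ are Borel functions, and $N$, $\rho$, $1/\rho$ are bounded. For the Euler equations with gravity $g$ one has $N^2=-g\rho'/\rho$, and in the Boussinesq approximation one puts $\rho=1$. To cover both cases we assume no relation between $N$ and $\rho$.

A number $c$ in the open upper half-plane $\mathbb C^+$ is an \emph{unstable eigenvalue} if \eqref{TG} has a non-trivial solution. We write
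\begin{equation*}
\Sigma(k)=\sup\{k\Im c: c\text{ is an unstable eigenvalue}\}
\end{equation*}
for the maximal growth rate, with $\Sigma(k)=0$ if there is no such $c$. The problem is indefinite in nature. Testing with $\overline F$ and taking imaginary parts gives
\begin{equation}\label{neutral}
\int_I\rho\,(U-\Re c)\bigl(|F'|^2+k^2|F|^2\bigr)\,\mathrm dy=0,
\end{equation}
so an unstable eigenfunction is neutral with respect to the weight $U-\Re c$. The classical facts which we need are due to Miles \cite{Miles} and Howard \cite{Howard}.

\begin{theorem}\label{t0}
Let $r=N^2-\frac14U'^2$. Every unstable eigenvalue satisfies
$$\inf U\le\Re c\le\sup U\quad\text{and}\quad(k\Im c)^2\le\sup(-r).$$
In particular, there is none if the Richardson number $N^2/U'^2$ is at least $\frac14$ everywhere.
\end{theorem}

This bound on the growth rate does not depend on $k$. Howard \cite{Howard} suggested that in fact $k\Im c\to0$ as $k\to\infty$, which is now known as Howard's conjecture. He also expected that, under sufficient assumptions, $\Sigma(k)=0$ for all large $k$.

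For homogeneous fluids, where $N=0$, the conjecture was proved for smooth $U$ in \cite{BSK}; see \cite{DH} for bounds on the unstable wave numbers in that case. For stratified fluids the results known to us are partial. Shandil and Singh \cite{SS} treat weak stratification and neglect terms of second order in $N^2$. The preprint \cite{AB} states bounds in the direction of both predictions for flows whose Richardson number does not exceed $\frac14$. Smooth strictly monotone flows are studied in \cite{HM}, with sufficient conditions for stability, and in \cite{EN}, in connection with inviscid damping. For $C^\infty$ periodic flows without walls, short-wave growth can be approached through the formula for the essential spectral radius from geometric optics, see \cite{Shvydkoy} and the references there. That formula gives neither a rate nor a critical wave number.

Our first result proves the conjecture in a quantitative form. Let
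$$\omega(f,\delta)=\sup\{|f(y)-f(y')|: y,y'\in I,\ |y-y'|\le\delta\},$$
and let $\|\cdot\|_\infty$ be the supremum norm.

\begin{theorem}\label{t1}
There is an absolute constant $M$ such that for all $k>0$
\begin{equation}\label{bound}
\Sigma(k)\le M\Bigl(\omega\bigl(U',\tfrac1k\bigr)+\omega\bigl(N,\tfrac1k\bigr)+\|U'\|_\infty\,\omega\bigl(\log\rho,\tfrac1k\bigr)\Bigr).
\end{equation}
In particular, $\Sigma(k)\to0$ as $k\to\infty$ if $U'$, $N$ and $\rho$ are uniformly continuous.
\end{theorem}

Thus Howard's conjecture holds for every stably stratified channel flow with $U,\rho\in C^1[a,b]$. The next theorem confirms his second prediction. It does not require $U$ to be monotone, and its conditions on $U$ hold for every real analytic profile on $[a,b]$.

\begin{theorem}\label{t2}
Let $I$ be bounded, let $U'$, $N$, $\rho$ be Lipschitz continuous on $[a,b]$, and let $N>0$ on $[a,b]$. Assume that the set $\{U(y):U'(y)=0\}$ is finite. Then there is $k_0$ such that \eqref{TG} has no unstable eigenvalue for $k\ge k_0$.
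\end{theorem}

Finally, the order of decay in \eqref{bound} is optimal, and smoothness alone does not make short waves stable.

\begin{theorem}\label{t3}
Let $I=(0,1)$, $\rho=1$ and $N=0$.
\begin{itemize}
\item[{\rm (a)}] For every non-decreasing concave $\mu:(0,\infty)\to(0,\infty)$ there is a Lipschitz function $U$ with $\omega(U',\cdot)\le\mu$ and $\limsup_{k\to\infty}\Sigma(k)/\mu(1/k)>0$. In particular {\rm(}take $\mu=1${\rm)}, the conjecture fails if $U'$ is merely bounded.
\item[{\rm (b)}] There is $U\in C^\infty[0,1]$ with $\Sigma(k)>0$ for arbitrarily large $k$.
\end{itemize}
\end{theorem}

Theorem~\ref{t1} is proved in Section~\ref{s2} with an idea that Behrndt, Schmitz and Trunk \cite[Section~3]{BST} used for the operator $\operatorname{sgn}(\cdot)(-\frac{d^2}{dx^2}+q)$, building on \cite{BCPQ,QC}. One tests the equation for a neutral eigenfunction with a Lipschitz regularization of the sign of the weight. The potential is then controlled by its $L^1$-norm and a pointwise bound for the eigenfunction. In our setting the regularized sign enters as a phase, and $|U-c|^{-2}$ takes the role of the potential. Substitutions by powers of $U-c$ go back to \cite{Miles,Howard}, and the power given by the local Richardson number is also used in \cite{EN,HM}. Theorems~\ref{t2} and~\ref{t3} are proved in Sections~\ref{s3} and~\ref{s4}. The proof of Theorem~\ref{t2} uses compactness and gives no value for $k_0$.

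\section{Proof of Theorem \ref{t1}}\label{s2}

We first fix notation for this section and the next. Let $c$ be an unstable eigenvalue with eigenfunction $F$. We pass to the variable $x=ky\in kI$, keep the letters $F,N,\rho$ for the rescaled functions, and put
\begin{equation*}
\zeta(x)=ik\bigl(U(x/k)-c\bigr),\qquad S(x)=U'(x/k),\qquad R(x)=r(x/k).
\end{equation*}
Then $\zeta'=iS$ and $\Re\zeta=\sigma:=k\Im c>0$. Powers and logarithms of $\zeta$ are principal values. The function
\begin{equation*}
\vartheta=\arg\zeta=\arctan\frac{U-\Re c}{\Im c}
\end{equation*}
is our regularization of $\frac\pi2\operatorname{sgn}(U-\Re c)$.

Equation \eqref{TG} becomes $(\rho\zeta^2F')'=\rho(\zeta^2+N^2)F$. Let $G=\zeta^{1/2}F$, let $\psi$ be a real Lipschitz function, and put $v=e^{-i\psi}\overline G$. Testing with $\zeta^{-1/2}v\in H^1_0(kI)$ gives
\begin{equation}\label{form}
\int_{kI}q_\psi\,\mathrm dx=0,\qquad
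q_\psi:=\rho\Bigl(\zeta(G'v'+Gv)-\frac i2S(Gv)'+\frac R\zeta Gv\Bigr).
\end{equation}
The choice $\psi=0$ is Howard's. It gives
\begin{equation}\label{MH}
\Re q_0=\rho\sigma\Bigl(|G'|^2+\Bigl(1+\frac R{|\zeta|^2}\Bigr)|G|^2\Bigr),
\end{equation}
which is at least $\rho\sigma|G'|^2$ outside the set
\begin{equation*}
\mathcal B=\bigl\{x\in kI:|\zeta(x)|^2+N(x)^2<\tfrac14S(x)^2\bigr\}.
\end{equation*}
The following lemma provides a suitable phase $\psi$ near a point of $\mathcal B$.

\begin{lemma}\label{zone}
There is an absolute constant $M\ge32$ with the following property. Put $\eps=\sigma/M$ and assume that for all $x,x'\in kI$
\begin{equation}\label{osc}
|S(x)-S(x')|+|N(x)-N(x')|+\|S\|_\infty\Bigl|\log\frac{\rho(x)}{\rho(x')}\Bigr|\le\eps(1+|x-x'|).
\end{equation}
Let $x_0\in\mathcal B$, $L=|S(x_0)|/(8\eps)$ and $Z=\{x\in kI:|x-x_0|\le L\}$. Then there is a real function $\psi$ on $kI$, vanishing outside $Z$ and with Lipschitz constant at most $1+\|S\|_\infty/\sigma$, such that
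$$\Re\int_Zq_\psi\,\mathrm dx\ge0,$$
with equality only if $G=0$ on $Z$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants which do not depend on $M$. Dividing $\zeta,S,N,\sigma,\eps$ by $|S(x_0)|$ and $\rho$ by $\rho(x_0)$ multiplies $q_\psi$ by a positive constant. So we may assume $x_0=0$ and $|S(0)|=\rho(0)=1$. Then
$$\sigma\le|\zeta(0)|<\tfrac12,\qquad N(0)<\tfrac12,\qquad L=\frac1{8\eps}=\frac M{8\sigma}>8.$$
On $Z$ we have $\eps(1+|x|)\le\frac14$, hence $\frac34\le|S|\le\frac54$, $N\le\frac34$, $|\log\rho|\le\frac14$, and $S$ has constant sign. Therefore $\Im\zeta$ is strictly monotone on $Z$, and
\begin{equation}\label{zeta}
\tfrac34|x|-\tfrac12\le|\zeta(x)|\le2L\quad(x\in Z),\qquad \int_Z\frac{\mathrm dx}{|\zeta|^2}\le\frac{4\pi}{3\sigma}.
\end{equation}

\emph{Step 1: the phase.} Let $\nu_0=(\frac14-N(0)^2)^{1/2}$ and define on $Z$
\begin{equation*}
\nu(x)=\nu_0\bigl(\min\{1,2-2|x|/L\}\bigr)^2,\qquad\psi=2\nu\vartheta,\qquad\kappa=\cos(\vartheta-\psi).
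\end{equation*}
Extended by zero, $\psi$ has the stated Lipschitz bound. Since the cosine is concave on $[-\frac\pi2,\frac\pi2]$, we have $\kappa\ge2\nu+(1-2\nu)\cos\vartheta$. Moreover, $\cos\vartheta\cos\psi$ and $\sin\vartheta\sin\psi$ are non-negative. Hence
\begin{equation}\label{kappa}
\kappa\ge2\nu,\qquad\kappa\ge\cos\vartheta\ge\frac\sigma{2L},\qquad\kappa\ge|\cos(\vartheta+\psi)|.
\end{equation}
The first two inequalities give $|\nu'|^2\le8\nu/L^2\le8\kappa^2/(L\sigma)=64\kappa^2/M$. Thus $d:=\nu'\vartheta$ satisfies
\begin{equation}\label{d}
|d|\le4\pi M^{-1/2}\kappa.
\end{equation}

\emph{Step 2: an identity.} Define $\gamma$ on $Z$ by $\gamma(0)=\nu_0\log\zeta(0)$ and $\gamma'=i\nu S/\zeta+id$. Then $\Im\gamma=\psi/2$ on $Z$, and $\gamma=\nu_0\log\zeta$ for $|x|\le L/2$. Put $u=e^\gamma G$. Then $v=e^{-\gamma}\overline u$, and $h:=Gv=e^{-2\gamma}|u|^2$. From
$$G'v'=e^{-2\gamma}\bigl(|u'|^2-\gamma'(|u|^2)'+\gamma'^2|u|^2\bigr),\qquad e^{-2\gamma}(|u|^2)'=h'+2\gamma'h$$
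we obtain
\begin{equation}\label{identity}
q_\psi=\rho\zeta e^{-2\gamma}\bigl(|u'|^2+|u|^2-id(|u|^2)'-d^2|u|^2\bigr)-ip_1h'+p_2\frac h\zeta
\end{equation}
with the real functions $p_1=\rho(\nu+\frac12)S$ and $p_2=\rho(R+\nu^2S^2)$. Let
\begin{equation*}
w=\Re(\zeta e^{-2\gamma})=\kappa|\zeta e^{-2\gamma}|>0,\qquad\mathcal E=\int_Zw\bigl(|u'|^2+|u|^2\bigr)\,\mathrm dx.
\end{equation*}
By \eqref{d}, the real part of the first term in \eqref{identity} has integral at least $\frac12\mathcal E$ if $M$ is large.

\emph{Step 3: the remaining terms.} The choice of $\nu_0$ gives $p_2(0)=0$, and we have
\begin{equation}\label{p}
|p_1(x)-p_1(0)|+|p_2(x)|\le C\eps(1+|x|)\le C\eps(1+|\zeta(x)|),\qquad x\in Z.
\end{equation}
For $|x|\le L/2$ the first inequality follows from \eqref{osc}. For $|x|>L/2$ it holds because $p_1,p_2$ are bounded and $\eps|x|>\frac1{16}$.

The function $\Im h=-|G|^2\sin\psi$ vanishes at both ends of $Z$, since at each end either $\psi=0$ or $G=0$. Hence
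$$\Re\int_Z(-ip_1h')\,\mathrm dx=\int_Z\bigl(p_1-p_1(0)\bigr)\Im h'\,\mathrm dx.$$
By \eqref{kappa} and \eqref{d} we have $|\sin\psi|\le C\kappa$ and $|\gamma'|\le C\kappa(1+|\zeta|^{-1})$. Together with the last inequality in \eqref{kappa} this shows
\begin{equation*}
|\Im h'|\le\frac{Cw}{|\zeta|}\Bigl(|u||u'|+\bigl(1+|\zeta|^{-1}\bigr)|u|^2\Bigr),\qquad\Bigl|\Re\frac h\zeta\Bigr|\le\frac{w|u|^2}{|\zeta|^2}.
\end{equation*}
Inserting these bounds and \eqref{p} in \eqref{identity} we find
\begin{equation}\label{almost}
\Re\int_Zq_\psi\,\mathrm dx\ge\frac12\mathcal E-C\eps\Bigl(\mathcal E+\int_Z\frac{w|u|^2}{|\zeta|^2}\,\mathrm dx\Bigr).
\end{equation}

\emph{Step 4: the pointwise bound.} For $|x|\le3$ we have $w=\Re(\sigma+it)^{1-2\nu_0}$ with $t=\Im\zeta$. This is an even function of $t$, and its $t$-derivative $(1-2\nu_0)|\zeta|^{-2\nu_0}\sin(2\nu_0\vartheta)$ is non-negative for $t\ge0$. Let $x\in Z$ with $|x|\le2$. As $\Im\zeta$ is monotone, there is an interval $J$ of length one with endpoint $x$ such that $w\ge w(x)$ on $J\cap Z$. Extending $u$ by zero outside $kI$ we get
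\begin{equation*}
w(x)|u(x)|^2\le w(x)\int_J\bigl(|u|^2+2|u||u'|\bigr)\le2\mathcal E.
\end{equation*}
By \eqref{zeta} we have $|\zeta|\ge1$ for $|x|\ge2$, and therefore
\begin{equation*}
\int_Z\frac{w|u|^2}{|\zeta|^2}\,\mathrm dx\le\mathcal E+2\mathcal E\,\|\zeta^{-2}\|_{L^1(Z)}\le\frac C\sigma\mathcal E.
\end{equation*}
Since $\eps=\sigma/M$, the right-hand side of \eqref{almost} is at least $(\frac12-C/M)\mathcal E$. The lemma follows by taking $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $M$ be as in Lemma~\ref{zone}. Suppose that for some unstable eigenvalue the number $\sigma$ exceeds the right-hand side of \eqref{bound}. Then \eqref{osc} holds. Choose a maximal family of points $x_j\in\mathcal B$ with mutual distances at least $3$, and let $L_j$, $Z_j$, $\psi_j$ be as in the lemma. Since $L_j>8$, the intervals $Z_j$ cover $\mathcal B$.

These intervals are disjoint. Indeed, let $Z_j\cap Z_l\neq\emptyset$ with $L_j\ge L_l$, and put $s=|S(x_j)|$. Then $|x_j-x_l|\le2L_j$, so $|S-S(x_j)|\le s/2$ between the two points by \eqref{osc}. As both points lie in $\mathcal B$,
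$$\tfrac s2|x_j-x_l|\le|\zeta(x_j)|+|\zeta(x_l)|<\tfrac s2+\tfrac{3s}4.$$
Thus $|x_j-x_l|<3$, that is, $j=l$.

Now use \eqref{form} with the Lipschitz function $\psi=\sum_j\psi_j$ and take real parts. Each $Z_j$ gives a non-negative contribution by Lemma~\ref{zone}, and elsewhere the integrand is at least $\rho\sigma|G'|^2$ by \eqref{MH}. So $G=0$ on each $Z_j$ and $G'=0$ almost everywhere. This implies $G=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}

To exclude arbitrarily small growth rates we apply the phase multipliers on subintervals and keep track of the boundary terms. We work under the assumptions of Theorem~\ref{t2} and suppose that there are unstable eigenvalues $c=c_n$ for a sequence $k=k_n\to\infty$. The index $n$ is mostly suppressed, $n$ is always large, and constants do not depend on it.

By Theorem~\ref{t1} we have $\sigma\to0$. By Theorem~\ref{t0} we may assume that $\Re c\to c_0\in\mathbb R$. Passing to a subsequence and replacing $(U,c,F)$ by $(-U,-\overline c,\overline F)$ if necessary, we may also assume
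\begin{equation}\label{side}
\Re c\ge c_0.
\end{equation}
As functions of $x$, the coefficients $S,R,\rho$ have derivatives of size $O(1/k)$. With $H=\rho\zeta G'$ the equation takes the form
\begin{equation}\label{system}
G'=\frac H{\rho\zeta},\qquad H'=\Bigl(\rho\zeta+\frac{\rho R}\zeta+\frac i2(\rho S)'\Bigr)G.
\end{equation}
For a real Lipschitz function $\psi$ we put
$$\Phi_\psi=\Re\bigl(e^{-i\psi}H\overline G\bigr),\qquad\Phi=\Phi_0.$$
These functions vanish at $ka$ and $kb$, and $\Phi'=\Re q_0$ is given by \eqref{MH}. The first lemma applies away from the critical layers, which are the zeros of $\Im\zeta$.

\begin{lemma}\label{gap}
There is $C_1$ such that $\Phi_\psi$ is strictly increasing on every interval on which $\Im\zeta\ge C_1$, $0\le\psi\le\frac\pi4$ and $|\psi'|\le\sin\psi$.
\end{lemma}

\begin{proof}
For $C_1\ge\sigma$ we have $0\le\psi\le\vartheta<\frac\pi2$. So $\kappa=\cos(\vartheta-\psi)$ satisfies $\kappa>\sin\psi$ and $\kappa\ge|\cos(\vartheta+\psi)|$. By \eqref{system},
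\begin{align*}
\Phi_\psi'={}&\rho\kappa|\zeta|\bigl(|G'|^2+|G|^2\bigr)+\psi'\Im\bigl(e^{-i\psi}\rho\zeta G'\overline G\bigr)\\
&+\Bigl(\frac{\rho R}{|\zeta|}\cos(\vartheta+\psi)+\frac12(\rho S)'\sin\psi\Bigr)|G|^2.
\end{align*}
The first term is positive. In modulus the second is at most half of the first, and the third is at most a quarter of the first if $C_1$ is large.
\end{proof}

The second lemma is a rough form of the absorption of waves at a critical layer with Richardson number above $\frac14$, an effect described in \cite{BB}. It allows $U'$ to vanish.

\begin{lemma}\label{absorb}
For every $r_0>0$ there is $C_2$ such that the following holds. If $\Im\zeta(x_0)=0$, $x_1\ge x_0+\sigma$ and $R\ge r_0$ on $[x_0,x_1]$, then
$$|H(x_1)G(x_1)|\le C_2e^{C_2(x_1-x_0)}\bigl(\Phi(x_1)-\Phi(x_0)\bigr).$$
\end{lemma}

\begin{proof}
Let $E=|H|^2+\rho^2(R+|\zeta|^2)|G|^2$. On $[x_0,x_1]$ we have
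$$\Phi'=\frac{\sigma E}{\rho|\zeta|^2}\ge0,\qquad(1+|\zeta|)|GH|+(1+|\zeta|^2)|G|^2\le CE.$$
From \eqref{system} it follows that
\begin{align*}
E'&=\frac{4\rho R\sigma}{|\zeta|^2}\Phi+4\rho\Re(\zeta G\overline H)-(\rho S)'\Im(G\overline H)+\bigl(\rho^2(R+|\zeta|^2)\bigr)'|G|^2\\
&\le C\Phi'+CE.
\end{align*}
On $[x_0,x_0+\sigma]$ we have $|\zeta|\le C\sigma$ and hence $E\le C\sigma\Phi'$. So this interval contains a point at which $E\le C(\Phi(x_1)-\Phi(x_0))$. Gronwall's inequality from that point to $x_1$ gives the claim.
\end{proof}

The remaining critical layers are treated as integrable perturbations of a Bessel equation. We use the standard fact \cite[\S10.25, \S10.40]{NIST} that for real $\nu$ the equation
\begin{equation}\label{bessel}
(xf')'=(x+\nu^2/x)f
\end{equation}
has a real solution $K_\nu$ on $(0,\infty)$ which decays exponentially together with its derivative, and that $f'/f\to1$ at $+\infty$ for every solution which is not a multiple of $K_\nu$.

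Let $\alpha\in[a,b)$ satisfy $U(\alpha)=c_0$, $U'(\alpha)>0$ and $r(\alpha)\le0$. By \eqref{side} there is a zero $x_c\ge k\alpha$ of $\Im\zeta$ with $x_c/k\to\alpha$. We put
\begin{equation}\label{xalpha}
x_\alpha=\max\{ka,\,x_c-1\}.
\end{equation}

\begin{lemma}\label{cross}
In this situation assume that $\Phi(x_\alpha)\ge0$ for all $n$. Then there are arbitrarily large numbers $\ell$ such that $\Phi_{\pi/4}(x_c+\ell)>0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We extend $U'$, $N$, $\rho$ as constants to the left of $a$, extend $G$ as a solution of \eqref{system}, and translate so that $x_c=0$. We pass to subsequences without further mention. Let $s=U'(\alpha)$ and $\nu=\sqrt{-r(\alpha)}/s$. Since $N>0$ we have $0\le\nu<\frac12$. The real numbers $\nu_n^2:=-R(0)/S(0)^2$ tend to $\nu^2$, and we choose their roots so that $\nu_n\to\nu$.

\emph{Step 1: the limit equation.} On bounded intervals $\zeta\to isx$ uniformly, and $|R/S^2+\nu_n^2|\le C|x|/k\le C|\zeta|/k$. By \eqref{system} the vector $X=(G,\,H/(i\rho S))^\top$ therefore satisfies
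\begin{equation*}
X'=\Bigl(\frac{\zeta'}\zeta A_n+T_n\Bigr)X,\qquad
A_n=\begin{pmatrix}0&1\\\nu_n^2&0\end{pmatrix},\qquad
T_n\to\begin{pmatrix}0&0\\x&0\end{pmatrix}\ \text{in }L^\infty_{\rm loc}.
\end{equation*}
Let $A=\lim A_n$. We have
\begin{equation}\label{exp}
e^{zA_n}=\cosh(\nu_nz)+\frac{\sinh(\nu_nz)}{\nu_n}A_n,
\end{equation}
and similarly for $A$. Here and below such quotients are defined by continuity when the denominator vanishes.

Fix $\lambda\in(\nu,\frac12)$. By \eqref{exp}, $\|\zeta^{\pm A_n}\|\le C|x|^{-\lambda}$ on bounded intervals. The vector $Y=\zeta^{-A_n}X$ solves $Y'=\zeta^{-A_n}T_n\zeta^{A_n}Y$. The coefficient of this system is dominated by $C|x|^{-2\lambda}$ and converges almost everywhere, hence in $L^1_{\rm loc}$. Normalize $|X(-1)|=1$. Then $Y$ converges locally uniformly on $[-1,\infty)$ to a continuous function $Y_\infty$ without zeros. Away from $x=0$, $X$ converges locally uniformly to
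\begin{equation}\label{limit}
X_\infty(x)=\begin{pmatrix}f(x)\\xf'(x)\end{pmatrix}=|sx|^Ae^{i\frac\pi2\operatorname{sgn}(x)A}\,Y_\infty(x),
\end{equation}
where $f$ solves \eqref{bessel} for $x\ne0$.

\emph{Step 2: the sign of the flux.} Put $j(X)=\Im(X_1\overline{X_2})$, so that $\Phi=\rho S\,j(X)$. The form $j$ is invariant under real matrices of determinant one. Hence $j(X_\infty)$ is constant on $[-1,0)$, and by \eqref{limit} its value is
$$j_0=j\bigl(e^{-i\pi A/2}Y_\infty(0)\bigr).$$
We claim that $j_0\ge0$. If $x_\alpha$ tends to a negative number, this follows from $\Phi(x_\alpha)\ge0$. Otherwise $x_\alpha\to0$. Then $\alpha=a$ and $x_\alpha$ is the left endpoint of the channel, so $X(x_\alpha)=\tau_ne_2$ with $e_2=(0,1)^\top$ and $\tau_n\in\mathbb C$. Put $z_n=-\log\zeta(x_\alpha)-i\pi/2$. Then $\Re z_n\to\infty$, $\Im z_n$ is bounded, and
$$\tau_ne^{z_nA_n}e_2\to e^{-i\pi A/2}Y_\infty(0).$$
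The first component of $e^{z_nA_n}e_2$ is $\sinh(\nu_nz_n)/\nu_n$, and it tends to infinity. This is clear if $\nu>0$. If $\nu=0$, then $R(x_\alpha)=0$ and so $|\nu_n|^2\le C|\zeta(x_\alpha)|$. Thus $\nu_nz_n\to0$ and the component is asymptotic to $z_n$. In both cases $\tau_n\to0$, and
$$j_0=\lim|\tau_n|^2j\bigl(e^{i(\Im z_n)A_n}e_2\bigr)=0.$$

\emph{Step 3: the limit grows.} Suppose that $f$ is a multiple of $K_\nu$ on $(0,\infty)$. Multiplying by a non-zero constant, we may assume $f=K_\nu$ there. By \eqref{limit} the vector
$$\xi=e^{i\pi A/2}Y_\infty(0)=\lim_{x\downarrow0}(sx)^{-A}X_\infty(x)$$
is real. The form $X_2^2-\nu^2X_1^2$ is invariant under $e^{tA}$, and \eqref{bessel} gives $((xf')^2-\nu^2f^2)'=x^2(f^2)'$. Since $f=O(x^{-\lambda})$ near zero, it follows that
$$\xi_2^2-\nu^2\xi_1^2=-\int_0^\infty x^2(f^2)'\,\mathrm dx=2\int_0^\infty xf^2\,\mathrm dx>0.$$
Now \eqref{exp} yields
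$$j_0=j(e^{-i\pi A}\xi)=-\cos(\pi\nu)\frac{\sin(\pi\nu)}\nu\bigl(\xi_2^2-\nu^2\xi_1^2\bigr)<0,$$
which contradicts Step 2. Hence $f'/f\to1$ at $+\infty$. For fixed $\ell>0$, $\Phi_{\pi/4}(\ell)$ converges to a positive multiple of $\Re\bigl(e^{i\pi/4}f'(\ell)\overline{f(\ell)}\bigr)$, and this is positive for all large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The set $\{y\in[a,b]:U(y)>c_0\}$ has finitely many components. Indeed, choose $\delta>0$ such that $(c_0,c_0+\delta)$ contains no critical value of $U$. On a component with $U=c_0$ at both ends the maximum of $U$ is at least $c_0+\delta$, so the length of this component is at least $\delta/\|U'\|_\infty$.

Consider a component with endpoints $\alpha<\beta$ and midpoint $m$. If $U(\alpha)=c_0$ and $r(\alpha)\le0$, then $U'(\alpha)\ge2N(\alpha)>0$, and we define $x_\alpha$ by \eqref{xalpha}. In all other cases we put $x_\alpha=k\alpha$. We claim that for large $n$
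\begin{equation}\label{half}
\Phi(x_\alpha)\ge0\quad\Longrightarrow\quad\Phi_{\pi/4}(km)>0.
\end{equation}
Note that $\Im\zeta(ky)\to+\infty$ uniformly for $y$ in compact subsets of the component.

\emph{Case 1: $U(\alpha)>c_0$.} Then $\alpha=a$ and $\Phi_{\pi/4}(ka)=0$, and Lemma~\ref{gap} applies on $[ka,km]$.

\emph{Case 2: $U(\alpha)=c_0$ and $r(\alpha)>0$.} Let $C_2$ correspond to $r_0=r(\alpha)/2$. Choose $\eta>0$ such that $r\ge r_0$ on $[\alpha,\alpha+\eta]$ and $(2C_2+1)\eta<m-\alpha$, and put $x_1=k(\alpha+\eta)$. By \eqref{side}, $\Im\zeta$ has a zero $x_0$ in $[k\alpha,k(\alpha+\eta/2)]$, and $\Phi(x_0)\ge\Phi(x_\alpha)\ge0$ by \eqref{MH}. Let $\psi(x)=\frac\pi4e^{(x-km)/2}$ for $x\le km$. Lemma~\ref{absorb} and the choice of $\eta$ give, for large $n$,
$$\Phi_\psi(x_1)\ge\bigl(C_2^{-1}e^{-C_2k\eta}-\psi(x_1)\bigr)|H(x_1)G(x_1)|\ge0.$$
Since $\psi'=\psi/2\le\sin\psi$, Lemma~\ref{gap} on $[x_1,km]$ proves \eqref{half}.

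\emph{Case 3: $U(\alpha)=c_0$ and $r(\alpha)\le0$.} Suppose that \eqref{half} fails along a subsequence, and apply Lemma~\ref{cross} to this subsequence. As $U'(\alpha)>0$, we can take $\ell$ so large that $\Im\zeta\ge C_1$ on $[x_c+\ell,km]$ for large $n$. Then Lemma~\ref{gap} gives $\Phi_{\pi/4}(km)>0$ for infinitely many members of the subsequence, a contradiction.

This proves \eqref{half}. Define $x_\beta$ in the symmetric way. The reflection $y\mapsto-y$ reverses the signs of $\Phi$ and $\Phi_{\pi/4}$, so $\Phi(x_\beta)\le0$ implies $\Phi_{\pi/4}(km)<0$. Together with \eqref{half} this shows
\begin{equation}\label{full}
\Phi(x_\alpha)\ge0\quad\Longrightarrow\quad\Phi(x_\beta)>0.
\end{equation}

Next, call an endpoint $e\in\{a,b\}$ exceptional if $U(e)=c_0$, $U'(e)\ne0$ and $U<c_0$ at the points of $I$ near $e$. Let $J_e\subset[ka,kb]$ be the interval of length one with endpoint $ke$. By \eqref{side},
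\begin{equation}\label{wall}
|\zeta(x)|\ge\bigl(|U'(e)|+o(1)\bigr)|x-ke|\quad\text{as }x/k\to e.
\end{equation}
Since $N>0$, it follows that $R/|\zeta|^2\ge-\frac14|x-ke|^{-2}$ on $J_e$ for large $n$. As $G(ke)=0$, Hardy's inequality and \eqref{MH} give
\begin{equation}\label{hardy}
\int_{J_e}\Phi'\,\mathrm dx>0.
\end{equation}
(The variation of $\rho$ on $J_e$ is harmless: it is $O(1/k)$, and the bound for $R/|\zeta|^2$ holds with a fixed constant smaller than $\frac14$.)

The intervals $[x_\alpha,x_\beta]$ and $J_e$ do not overlap for large $n$, because two components can share an endpoint only at a zero of $U'$, where $r>0$. They also cover $\mathcal B$ for large $n$. To see this, let $x=x_n\in\mathcal B$ with $x/k\to y$ along a subsequence. Then $U(y)=c_0$ and $r(y)\le0$, so $U'(y)\neq0$. Thus $y$ is an endpoint of a component as in Case~3, or it is exceptional. In the first case $|\zeta(x)|\ge(|U'(y)|+o(1))|x-x_c|$, and in the second case \eqref{wall} holds. Since $|\zeta(x)|<\frac12|S(x)|$, we eventually get $|x-x_c|<1$ or $|x-ky|<1$, respectively, so $x$ is covered.

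Outside these finitely many intervals we therefore have $\Phi'\ge\rho\sigma|G'|^2$. Starting from $\Phi(ka)=0$ and moving to the right, we obtain $\Phi(kb)>0$ from \eqref{full} and \eqref{hardy}. If there are no such intervals, the same follows from $G'\not\equiv0$. This contradicts $G(kb)=0$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s4}

The examples consist of smaller and smaller copies of a single unstable jet. For $\tau>0$ let $V(x)=\exp(-\tau/(1-x^2))$ for $|x|<1$, and $V(x)=0$ otherwise. Then $V$ is smooth, $0\le V\le1$, and $|V'|\le C_\theta V^{1-\theta}$ for every $\theta\in(0,1)$. For $z\in\mathbb C^+$ consider the system
\begin{equation}\label{jet}
F'=(V-z)^{-2}P,\qquad P'=(V-z)^2F\qquad\text{on }[-1,1].
\end{equation}

\begin{lemma}\label{jetlemma}
Let $(F,P)$ solve \eqref{jet} with $(F,P)(-1)=(1,z^2)$. If $\tau$ is small, then $D(z)=P(1)+z^2F(1)$ has an isolated zero $z_0\in\mathbb C^+$.
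\end{lemma}

\begin{proof}
As $\tau\to0$ we have $V\to1$ in $L^1(-1,1)$. Hence $D$ converges locally uniformly in $\mathbb C^+$ to the corresponding function for $V=1$, which is
$$\frac{\sinh2}{(1-z)^2}\bigl(z^2+(1-z)^2\tanh1\bigr)\bigl(z^2+(1-z)^2\coth1\bigr).$$
This vanishes at the point of $\mathbb C^+$ with $z/(1-z)=i\sqrt{\tanh1}$, and Hurwitz's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $\tau$ and $z_0$ as in Lemma~\ref{jetlemma}. Choose a closed disc $\Delta$ centred at $z_0$ on which $\Im z\ge\frac12\Im z_0$ and on whose boundary $D\neq0$. Let $y_j$ be the midpoint of $(2^{-j},2^{-j+1})$ and $d_j=2^{-j-1}$. Starting from $U_0=0$, we define
$$U_j(y)=U_{j-1}(y)+h_jV\bigl(k_j(y-y_j)\bigr),\qquad j\ge1,$$
where $h_j=\mu(1/k_j)/k_j$ in case (a) and $h_j=k_j^{-j}$ in case (b). The numbers $k_j>1/d_j$ will be chosen inductively. The added terms have disjoint supports.

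Fix $j$ and write $k=k_j$, $h=h_j$. In both cases $h\to0$ as $k\to\infty$, and $h\ge k^{-j-2}$ for large $k$. Consider \eqref{TG} for $U_j$ with $c=hz$, $z\in\Delta$, in the variable $x=k(y-y_j)$. For $|x|\ge1$ the function $W=U_j-c=U_{j-1}-hz$ satisfies $|W|\ge C^{-1}(U_{j-1}+h)$. With $\theta=1/(2j+4)$ we obtain
$$|W'/W|\le C_jk^{-1}h^{-\theta}\le\tfrac12$$
there if $k$ is large.

Let $F$ be a non-trivial solution which vanishes at the left endpoint. For $x\le-1$ we have $F''=F-2(W'/W)F'$, so $\Re(F'\overline F)$ is non-decreasing and hence non-negative. On $[-kd_j,-1]$ the function $W$ is constant and $F=b_1e^x+b_2e^{-x}$. Evaluating $\Re(F'\overline F)\ge0$ at $-kd_j$ gives $|b_2|\le e^{-2kd_j}|b_1|$. Consequently $m_-(z)=F'(-1)/F(-1)$ is holomorphic near $\Delta$ and tends to $1$ uniformly on $\Delta$ as $k\to\infty$. In the same way, for a solution vanishing at the right endpoint, the logarithmic derivative $m_+(z)$ at $x=1$ tends to $-1$.

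The number $hz$ is an eigenvalue if and only if $P(1)-z^2m_+(z)F(1)=0$, where $(F,P)$ now solves \eqref{jet} with $(F,P)(-1)=(1,z^2m_-(z))$. This function converges to $D$ uniformly on $\Delta$. By Rouch\'e's theorem, for all large $k=k_j$ the profile $U_j$ has an eigenvalue in the interior of $h_j\Delta$ and none on its boundary.

For fixed $k_j$ the eigenvalues are the zeros of $c\mapsto F|_{y=1}$, where $F$ is the solution with $F=0$ and $(U-c)^2F'=1$ at $y=0$. This function is holomorphic in $\mathbb C^+$. Writing the equation as a system as in \eqref{jet}, one sees that it depends continuously on $U$ in the supremum norm, uniformly for $c\in h_j\Delta$. So there is $\eps_j>0$ such that every profile $U$ with $\|U-U_j\|_\infty\le\eps_j$ has an eigenvalue in $h_j\Delta$ for the wave number $k_j$.

At each step we take $k_j$ so large that also $h_j\le\eps_l$ for all $l<j$. Then $U=\lim U_j$ satisfies $\|U-U_j\|_\infty\le\eps_j$, and hence
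$$\Sigma(k_j)\ge\tfrac12k_jh_j\Im z_0\qquad\text{for all }j.$$

In case (b) the $l$-th derivative of the $j$-th term is $O(k_j^{l-j})$, so $U\in C^\infty[0,1]$. In case (a) we have $k_jh_j=\mu(1/k_j)\le\mu(1)$, so $U$ is Lipschitz. Since $\mu$ is concave and non-decreasing, the derivative of the $j$-th term has modulus of continuity at most
$$C\mu(1/k_j)\min\{1,k_j\delta\}\le C\mu(\delta).$$
The supports are disjoint, and therefore $\omega(U',\delta)\le2C\mu(\delta)$. Dividing $U$ by $2C$ divides $\Sigma$ by the same number, and (a) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Banerjee, \emph{Taylor--Goldstein equation and stability}, preprint, arXiv:physics/0510114.

\bibitem{BSK} M.\,B. Banerjee, R.\,G. Shandil, and V. Kanwar, \emph{A proof of Howard's conjecture in homogeneous parallel shear flows}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).

\bibitem{BCPQ} J. Behrndt, S. Chen, F. Philipp, and J. Qi, \emph{Estimates on the non-real eigenvalues of regular indefinite Sturm--Liouville problems}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014); arXiv:1306.0323.

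\bibitem{BST} J. Behrndt, P. Schmitz, and C. Trunk, \emph{Spectral bounds for singular indefinite Sturm--Liouville operators with $L^1$-potentials}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1709.04994.

\bibitem{BB} J.\,R. Booker and F.\,P. Bretherton, \emph{The critical layer for internal gravity waves in a shear flow}, J. Fluid Mech. 27 (1967), 513--539.

\bibitem{DH} P.\,G. Drazin and L.\,N. Howard, \emph{Hydrodynamic stability of parallel flow of inviscid fluid}, Adv. Appl. Mech. 9 (1966), 1--89.

\bibitem{EN} A. Enciso and M. Nualart, \emph{Linear inviscid damping for stably stratified Boussinesq flows}, preprint, arXiv:2510.27278.

\bibitem{HM} M. Hirota and P.\,J. Morrison, \emph{Stability boundaries and sufficient stability conditions for stably stratified, monotonic shear flows}, Phys. Lett. A 380 (2016), 1856--1860.

\bibitem{Howard} L.\,N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961), 509--512.

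\bibitem{Miles} J.\,W. Miles, \emph{On the stability of heterogeneous shear flows}, J. Fluid Mech. 10 (1961), 496--508.

\bibitem{NIST} F.\,W.\,J. Olver, D.\,W. Lozier, R.\,F. Boisvert, and C.\,W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{QC} J. Qi and S. Chen, \emph{A priori bounds and existence of non-real eigenvalues of indefinite Sturm--Liouville problems}, J. Spectr. Theory 4 (2014), 53--63.

\bibitem{SS} R.\,G. Shandil and J. Singh, \emph{On Howard's conjecture in heterogeneous shear flow problem}, Proc. Indian Acad. Sci. Math. Sci. 113 (2003); arXiv:math-ph/0311053.

\bibitem{Shvydkoy} R. Shvydkoy, \emph{The essential spectrum of advective equations}, Comm. Math. Phys. 265 (2006); arXiv:math-ph/0412019.

\end{thebibliography}

\end{document}
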